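\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\e}{e}

\begin{document}

\title[Multiplicative functions at $n!$]{On the values of multiplicative functions at $n!$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Work going back to a question of Erd\H os and Graham shows that the exponents of finitely many fixed primes in $n!$ are jointly equidistributed in residue classes. For logarithmic density we remove the restriction to finitely many primes: $f(n!)$ has logarithmic mean zero for every completely multiplicative function $f\not\equiv1$ of modulus one. It follows that $\Omega(n!)$ is equidistributed modulo every $m$ and that the factorials form a set of multiplicative recurrence. We also prove that the summatory functions of the M\"obius and Liouville functions are equidistributed in residue classes, again in logarithmic density.
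\end{abstract}

\maketitle

\section{Introduction}

Write $e_p(n!)$ for the exponent of the prime $p$ in $n!$, and let $f$ be a completely multiplicative function from $\N$ to the unit circle $\Sone$. Then
\begin{equation}\label{product}
 f(n!)=\prod_{p\le n}f(p)^{e_p(n!)}=f(1)f(2)\cdots f(n).
\end{equation}
These functions $f$ are the characters of the group $\Q_{>0}$. By Weyl's criterion, the mean values of~\eqref{product} govern the distribution of $n!$ under every homomorphism from $\Q_{>0}$ to a compact abelian group.

Erd\H os and Graham~\cite[p.~77]{EG80} asked whether the exponents of the first $k$ primes in $n!$ can all be even. Berend~\cite{Be97} proved that they can, for infinitely many $n$. Other patterns of residues were treated by Sander~\cite{Sa01}, Chen~\cite{Ch03} and Luca and St\u anic\u a~\cite{LS03}. Berend and Kolesnik~\cite{BK07} then showed that, for distinct primes $p_1,\dots,p_k$, the set
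\[
 \{n:\ n\equiv a \bmod d,\ \ e_{p_j}(n!)\equiv r_j \bmod m_j,\ \ 1\le j\le k\}
\]
has density $1/(dm_1\cdots m_k)$, with a power saving in the error term. All of these results concern characters with $f(p)=1$ for all but finitely many $p$, for which Legendre's formula reduces the problem to sums of digits. The characters $f(n)=n^{it}$ are also understood: they give Benford's law for $n!$, due to Diaconis~\cite{Di77}.

\medskip

For a general character neither a digital nor an analytic description of $f(n!)$ is available, and this line of work leaves two natural questions open. (We have not traced a first source for them.)

\bigskip

\noindent\textbf{Question 1:} Let $\mathcal P$ be an infinite set of primes. Is $\sum_{p\in\mathcal P}e_p(n!)$ equidistributed modulo every $m$? In particular, is the total number $\Omega(n!)$ of prime factors of $n!$ even half of the time?

\medskip

\noindent\textbf{Question 2:} Does every finite colouring of $\N$ have two integers $x$, $y$ of the same colour with $y/x=n!$ for some $n\ge2$?

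\bigskip

Question~2 is about multiplicative recurrence, in the sense of Bergelson~\cite{Be05} and of Donoso, Le, Moreira and Sun~\cite{DLMS23}; the corresponding problem for the ratios $(an+b)/(cn+d)$ was solved by Leung and T\'afula~\cite{LT24}. Question~1 is related to Chowla's conjecture for the Liouville function $\lambda$, because
\[
 \lambda(n!)\,\lambda((n+h)!)=\lambda(n+1)\cdots\lambda(n+h).
\]
De Koninck and Verreault~\cite{DKV23} observed that for $h=1$ this has mean zero. Its logarithmic mean is zero for $h=2$ by Tao~\cite{Ta16} (see~\cite{OA26} for ordinary means) and for odd $h$ by Tao and Ter\"av\"ainen~\cite{TT19}. Through van der Corput's inequality, these cases only keep the proportion of even values of $\Omega(n!)$ away from $0$ and $1$.

\medskip

In this paper we answer Question~2 in the affirmative, and Question~1 in the affirmative for logarithmic density. Both answers come from a mean value theorem that holds for every nontrivial character of $\Q_{>0}$. We do not prove any new case of Chowla's conjecture. Instead we show that products of $h$ consecutive values have small mean for most large $h$.

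Here is an example. Since $\lambda\bigl(\binom{2n}{n}\bigr)=\lambda((2n)!)$, our results give
\[
 \lim_{N\to\infty}\frac1{\log N}\sum_{\substack{n\le N\\ \Omega(\binom{2n}{n})\text{ even}}}\frac1n=\frac12 .
\]

\section{Main results}

Put $\e(t)=\exp(2\pi it)$. We say that a sequence $a\colon\N\to\Sone$ \emph{oscillates} if, for every real $\beta$,
\begin{equation}\label{osc}
 \lim_{H\to\infty}\limsup_{N\to\infty}\frac1{\log N}\sum_{n\le N}\frac1n
 \biggl|\frac1H\sum_{h\le H}a(n+h)\e(\beta h)\biggr|=0 .
\end{equation}
Let $A_H(n)$ be the inner average and $S(x)=\sum_{n\le x}a(n)\e(\beta n)$. We have $|S(x)|\le\sum_{n\le x}|A_H(n)|+2H$. Hence~\eqref{osc} implies the first of the following estimates, and the second follows from the first by partial summation:
\begin{equation}\label{means}
 \sum_{x\le N}\frac{|S(x)|}{x^2}=o(\log N),\qquad
 \sum_{n\le N}\frac{a(n)\e(\beta n)}{n}=o(\log N).
\end{equation}

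\begin{theorem}\label{thm1}
Let $f\colon\N\to\Sone$ be completely multiplicative and not identically $1$. Then the sequence $f(n!)$ oscillates.
\end{theorem}

\begin{cor}\label{cor1}
Let $K$ be a compact abelian group and $g\colon\Q_{>0}\to K$ a homomorphism with dense image. Then $g(n!)$ is equidistributed in $K$ for logarithmic averages, as $n$ runs through any arithmetic progression. In particular, if $\mathcal P_1,\dots,\mathcal P_k$ are disjoint nonempty sets of primes, finite or infinite, then
\[
 \Bigl\{n:\ n\equiv a\bmod d,\ \ \sum_{p\in\mathcal P_j}e_p(n!)\equiv r_j\bmod m_j,\ \ 1\le j\le k\Bigr\}
\]
has logarithmic density $1/(dm_1\cdots m_k)$.
\end{cor}

A multiplicative F{\o}lner sequence is a sequence of finite sets $B_i\subset\N$ with $|kB_i\cap B_i|/|B_i|\to1$ for every $k\in\N$. In any finite colouring, some colour class has positive upper density along it. So the next result answers Question~2.

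\begin{cor}\label{cor2}
Let $E\subset\N$ have upper density $\delta>0$ along a multiplicative F{\o}lner sequence, and let $\eps>0$. Then $\{x\in E:\ n!\,x\in E\}$ has upper density greater than $\delta^2-\eps$ for a set of $n$ of positive lower logarithmic density.
\end{cor}

The method applies to sums as well as to products. Let $M(n)=\sum_{k\le n}\mu(k)$ and $L(n)=\sum_{k\le n}\lambda(k)$.

\begin{theorem}\label{thm2}
Let $\alpha\in\R$. The sequence $\e(\alpha M(n))$ oscillates if $\alpha\notin\Z$, and the sequence $\e(\alpha L(n))$ oscillates if $2\alpha\notin\Z$. In particular, for all $m\ge1$ and $r\in\Z$, the sets $\{n: M(n)\equiv r\bmod m\}$ and $\{n: L(n)\equiv r\bmod m\}$ have logarithmic density $1/m$.
\end{theorem}

The proofs use Tao's entropy decrement argument~\cite{Ta16} to pass from consecutive integers to progressions with prime difference. Following Frantzikinakis and Host~\cite{FH18}, we model such progressions on nilmanifolds. The new step is Proposition~\ref{core}. There we move a long progression by a flow, stopped at a time at which there is a good chance that exactly one term has changed.

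\section{Proof of Theorem~\ref{thm1}}

We first translate~\eqref{osc} into a spectral statement. Let $(X,\nu,T)$ be an invertible measure preserving system on a standard probability space, with expectation $\E$. For a measurable $F\colon X\to\Sone$ put
\[
 Q_{h,d}=\prod_{j=1}^hF\circ T^{jd},\qquad C(h)=\E\,Q_{h,1}.
\]
The operator $V\phi=(F\phi)\circ T$ is unitary and $V^h\phi=Q_{h,1}\cdot\phi\circ T^h$. So $C(h)=\int\e(ht)\,d\sigma(t)$ for a probability measure $\sigma=\sigma_F$ on $\T=\R/\Z$. By Wiener's lemma, $\sigma$ has no atoms if and only if $H^{-1}\sum_{h\le H}|C(h)|^2\to0$. If $\sigma$ has an atom, then $V$ has an eigenfunction, and its modulus is $T$-invariant. After normalizing it we obtain a function $\Theta$, a number $\zeta\in\Sone$ and an invariant set $U$ of positive measure with
\begin{equation}\label{eigen}
 Q_{h,1}\cdot\Theta\circ T^h=\zeta^h\Theta\quad(h\ge1),\qquad|\Theta|=\one_U .
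\end{equation}

Let $u_1,\dots,u_s$ be sequences in the closed unit disc $\mathbb D$, extended arbitrarily to $\Z$, and let $\Zh=\prod_p\Z_p$. Let $T$ act on $X=(\mathbb D^s)^\Z\times\Zh$ as the shift in the first factor and as $z\mapsto z+1$ in the second. A \emph{Furstenberg system} of these sequences is a system $(X,\nu,T)$ in which $\nu$ is a weak limit, along some sequence $N_i\to\infty$, of
\[
 \frac1{\log N}\sum_{n\le N}\frac1n\,\delta_{T^n((u_1,\dots,u_s),\,0)} .
\]
We write $F_u$ for the zeroth coordinate belonging to the sequence $u$. By passing to a subsequence of $(N_i)$ we may always adjoin further sequences. The coordinate $z$ has Haar distribution under every invariant probability measure, so it is independent of the invariant functions.

Let $u\colon\N\to\Sone$ and $a(n)=u(1)\cdots u(n)$. We claim that
\begin{equation}\label{reduction}
 \text{$a$ oscillates if $\sigma_{F_u}$ has no atoms in every Furstenberg system of $u$.}
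\end{equation}
Indeed, along $(N_i)$ the logarithmic mean of $|A_H(n)|^2$ tends to
\[
 \int\Bigl|\frac1H\sum_{h\le H}\e(h(t+\beta))\Bigr|^2d\sigma_{F_u}(t).
\]
If~\eqref{osc} fails, this integral stays above a positive constant for a sequence of Furstenberg systems and of values $H\to\infty$. A weak limit of these systems is again a Furstenberg system, and its measure $\sigma_{F_u}$ has an atom at $-\beta$. This proves~\eqref{reduction}.

\medskip

We need four auxiliary results. The first is a square-summable form of the entropy decrement argument of Tao~\cite{Ta16} and Tao and Ter\"av\"ainen~\cite{TT19}.

\begin{prop}\label{entropy}
In a Furstenberg system, for every measurable $F\colon X\to\Sone$ and all $h,d\ge1$,
\[
 \sum_{p\nmid d}\frac1p\,\bigl|\E(Q_{h,pd}\mid z\equiv0\bmod p)-\E\,Q_{h,pd}\bigr|^2\ll_h1 .
\]
\end{prop}

\begin{proof}
Let $y_0$ be a measurable function on $X$ with at most $m$ values, let $y_j=y_0\circ T^{jd}$, and let $\phi$ be a real function of $h$ letters with $|\phi|\le1$. Put $\phi_{p,r}=\phi(y_{r+p},\dots,y_{r+hp})$ and
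\[
 \eps_p=\E(\phi_{p,0}\mid z\equiv0\bmod p)-\E\,\phi_{p,0}.
\]
We first show that
\begin{equation}\label{finite}
 \sum_{p\nmid d}\eps_p^2/p\le4(h+1)\log m .
\end{equation}
For $k\ge0$ let $\mathcal P_k$ be the set of primes $p\nmid d$ in $(2^k,2^{k+1}]$, and put
\[
 n_k=(h+1)2^{k+1},\qquad \mathbf y_k=(y_1,\dots,y_{n_k}),\qquad \mathbf z_k=(z\bmod p)_{p\in\mathcal P_k}.
\]
Write $\mathbf H$ for entropy and $I_k$ for the mutual information of $\mathbf y_k$ and $\mathbf z_k$. The partitions defined by the $\mathbf z_k$ are $T$-invariant and mutually independent. Therefore
\begin{align*}
 \mathbf H(\mathbf y_{k+1}\mid\mathbf z_0,\dots,\mathbf z_k)
 &\le2\,\mathbf H(\mathbf y_k\mid\mathbf z_0,\dots,\mathbf z_k)\\
 &\le2\,\mathbf H(\mathbf y_k\mid\mathbf z_0,\dots,\mathbf z_{k-1})-2I_k .
\end{align*}
Dividing by $n_{k+1}=2n_k$ and summing gives $\sum_kI_k/n_k\le\log m$.

Define $r_p\in[0,p)$ by $z+dr_p\equiv0\bmod p$, and consider the following function of $(\mathbf y_k,\mathbf z_k)$:
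\[
 \Sigma=\sum_{p\in\mathcal P_k}\eps_p\Bigl(\phi_{p,r_p}-\frac1p\sum_{0\le r<p}\phi_{p,r}\Bigr).
\]
By invariance of $\nu$ we have $\E\,\Sigma=\sum_{p\in\mathcal P_k}\eps_p^2$. Let $\E'$ denote expectation for the product of the laws of $\mathbf y_k$ and $\mathbf z_k$. For this product law, given $\mathbf y_k$, the brackets are independent, have mean zero, and range in intervals of length $2$. Hoeffding's lemma gives $\log\E'\exp\Sigma\le\frac12\sum_{p\in\mathcal P_k}\eps_p^2$. The entropy inequality $\E\,\Sigma\le I_k+\log\E'\exp\Sigma$ now yields $\sum_{p\in\mathcal P_k}\eps_p^2\le2I_k$, and~\eqref{finite} follows.

Finally, round the argument of $F$ down to a multiple of $2\pi/2^i$, and let $Q^{(i)}$ be the resulting version of $Q_{h,pd}$. Then $Q^{(0)}=1$, and $Q^{(i)}-Q^{(i-1)}$ is a function of size $O(h2^{-i})$ of $h$ letters from an alphabet of size $2^i$. Apply~\eqref{finite} to its real and imaginary parts, and sum over $i$ by Minkowski's inequality. As $\sum_i2^{-i}\sqrt i$ converges, the proposition follows.
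\end{proof}

The next two propositions collect the results that we quote. Part~(a) of the first is contained in~\cite[Theorem~1.1]{TT19}. Part~(b) is~\cite[Corollary~1.5]{Ta16}; see~\cite[Section~2]{FH21} for the fact that these functions satisfy its hypothesis.

\begin{prop}\label{arith}
\textup{(a)} Let $f\colon\N\to\Sone$ be multiplicative, let $F=F_f$ in a Furstenberg system, and let $h\ge1$. Then $d\mapsto\E\,Q_{h,d}$ extends to a continuous function $\Phi$ on $\Zh$. There is a Dirichlet character $\chi$ with $\Phi(uz)=\chi(u)\Phi(z)$ for all $u\in\Zh^\times$ and $z\in\Zh$.

\textup{(b)} Let $f=\mu$, or let $f\colon\N\to\Sone$ be completely multiplicative with finitely many values and with $\sum_p|f(p)-\chi(p)|^2/p=\infty$ for every Dirichlet character $\chi$. Then $f(n+h)\overline{f(n)}$ has logarithmic mean zero for every $h\ge1$.
\end{prop}

In an ergodic system let $\K$ be the rational Kronecker factor, which is generated by the functions fixed by some power $T^q$, $q\ge1$. For $f$ as in~(b), the averages $J^{-1}\sum_{j\le J}F_f\circ T^{qj}$ tend to $0$ in $L^2(\nu)$, and hence almost everywhere, for every $q$. Consequently
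\begin{equation}\label{orth}
 \E(F_f\mid\K)=0\quad\text{in almost every ergodic component.}
\end{equation}

We recall some standard facts about an ergodic nilsystem $G/\Gamma$. We may assume that $G$ is generated by its identity component $G^0$ and the element that defines $T$. The connected components $X_c$, $c\in\Z/q\Z$, are the orbits of $G^0$. They can be numbered so that $TX_c=X_{c+1}$, and $T^q$ is totally ergodic on each of them.

\begin{prop}\label{ergodic}
Let $(X,\nu,T)$ be ergodic, let $J\subset\Z$ be finite, and let $\phi_j$, $j\in J$, be bounded measurable functions. Put $\Lambda(n)=\E\prod_{j\in J}\phi_j\circ T^{jn}$.

\textup{(a)} The limit $\Lambda^*=\lim_{x\to\infty}\pi(x)^{-1}\sum_{p\le x}\Lambda(p)$ exists. There is a factor $Z\supset\K$, depending only on the system and generated by an increasing sequence of ergodic nilsystems, such that $\Lambda^*$ does not change when each $\phi_j$ is replaced by $\E(\phi_j\mid Z)$.

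\textup{(b)} Let $X=G/\Gamma$ be a nilsystem with $q$ components. Then $\Lambda^*$ is the mean value of $\Lambda(n)$ over the integers $n$ coprime to $q$. The mean value of $\Lambda(n)$ over all $n$ does not change when all the $\phi_j$ are composed with the same element of $G$.
\end{prop}

The assertions about primes are in~\cite[Section~4 and Appendix~A]{FH18}; they rest on~\cite{HK05,FHK07,WZ12,GTZ12}. The last assertion follows from Ziegler's limit formula~\cite{Zi05}; see also~\cite[Section~5]{BHK05}.

\begin{prop}\label{core}
Let $(X,\nu,T)$ be ergodic and let $F=F_1F_2$ with $F_1,F_2\colon X\to\Sone$. Suppose that $F_1$ takes finitely many values and is not $\K$-measurable, and that $F_2$ is $\K$-measurable. Put
\[
 C^*(h)=\lim_{x\to\infty}\frac1{\pi(x)}\sum_{p\le x}\E\,Q_{h,p}.
\]
Then $H^{-1}\sum_{h\le H}|C^*(h)|^2\to0$ as $H\to\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: a stationary model.} The limits $\Lambda^*$ define a shift-invariant probability measure on $Z^\Z$, the system of progressions with prime steps of~\cite{FH18}. Let $(x_j)_{j\in\Z}$ have this law. Let $\theta_j$ be uniform on $\T$, independent of each other and of $(x_j)$, and put $\xi_j=(x_j,\theta_j)$. Choose a measurable function $\widetilde F_1$ on $Z\times\T$ such that $\widetilde F_1(x,\cdot)$ has the conditional law of $F_1$ given $x$. The process
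\[
 Y_j=\widetilde F_1(\xi_j)F_2(x_j)
\]
is stationary, and $C^*(h)=\E\,Y_1\cdots Y_h$ by Proposition~\ref{ergodic}(a).

Suppose that the conclusion is false. We apply~\eqref{eigen} to the law of $Y$ and the shift $S$ on $(\Sone)^\Z$. This gives
\[
 Y_1\cdots Y_h\,\Theta(S^hY)=\zeta^h\Theta(Y),\qquad|\Theta(Y)|=\one_U,
\]
where $U$ is a shift-invariant event of probability $\rho>0$. Let $\kappa$ be the least distance between two values of $F_1$, and put
\[
 \delta=1-\sum_v\bigl\|\E(\one_{F_1=v}\mid\K)\bigr\|_2^2 .
\]
Then $\delta>0$, because $F_1$ is not $\K$-measurable. We fix, in this order,
\begin{itemize}
\item $\eps>0$ with $\eps+4\eps/\kappa<\rho^2/8$;
\item $W\ge1$ and a continuous function $\Theta_0$ of the coordinates in $[-W,W]$, with $|\Theta_0|\le1$ and $\E|\Theta(Y)-\Theta_0(Y)|\le\eps$;
\item $0<\eta<\delta/2$ with $3(4W+2)\eta<\rho^2/16$.
\end{itemize}
From now on $h$ is large, and $o(1)$ refers to $h\to\infty$. The function
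\[
 D(y)=\bigl|y_1\cdots y_h\,\Theta_0(S^hy)-\zeta^h\Theta_0(y)\bigr|
\]
satisfies $\E D(Y)\le2\eps$.

\smallskip
\emph{Step 2: passage to a nilmanifold.} Choose a nilsystem factor $X'=G/\Gamma$ of $Z$, depending on $h$, on which the following approximations exist. First, there is a function $F_1'$ on $X'\times\T$, with values among those of $F_1$, that differs from $\widetilde F_1$ on a set of measure at most $h^{-2}$. Second, there is a function $F_2'\colon X'\to\Sone$, constant on components, with $\|F_2-F_2'\|_1\le h^{-2}$. The second is possible because $\E(F_2\mid X')$ is a limit of functions on $X'$ fixed by powers of $T$, and so is constant on components. From now on we view $\xi_j$ as a point of $X'\times\T$.

Let $q$ be the number of components of $X'$. By Proposition~\ref{ergodic}(b), $x_j\in X'_{c+jb}$ for all $j$, where $(c,b)$ is uniform on $\Z/q\Z\times(\Z/q\Z)^\times$. Given $(c,b)$, the law of $(x_j)$ is the limiting law of $(T^{jn}x)_j$, with $x$ uniform on $X'_c$ and $n\equiv b\bmod q$. Thus, conditionally on $(c,b)$:
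\begin{enumerate}
\item[(i)] each $\xi_j$ is uniform on $X'_{c+jb}\times\T$, and the $\xi_j$ are pairwise independent;
\item[(ii)] $(g\xi_j)_j$ has the same law as $(\xi_j)_j$ for every $g\in G^0\times\T$.
\end{enumerate}
Property~(i) follows from the total ergodicity of $T^q$ on components. For~(ii), note that the law of $(x_j)$ in question is the limiting law over all $x$ and $n$, conditioned on the $G^0$-invariant event $\{x_0\in X'_c,\ x_1\in X'_{c+b}\}$. Now use the last assertion of Proposition~\ref{ergodic}.

Put $Y_j'=F_1'(\xi_j)F_2'(x_j)$. Then $\E|Y_j-Y_j'|\le3h^{-2}$ for each $j$. Since $\Theta_0$ is continuous and $U$ is invariant,
\begin{equation}\label{approx}
 \E D(Y')\le2\eps+o(1),\qquad
 \E\bigl|\,|\Theta_0(S^hY')|-\one_U\bigr|\le\eps+o(1).
\end{equation}

\smallskip
\emph{Step 3: a flow and a stopping time.} Let $\Psi=(\one_{F_1'=v})_v$, a vector-valued function on $X'\times\T$, and let $\Psi_0$ be its average over components. Functions of the component are $\K$-measurable, so $\langle\Psi_0,\Psi\rangle=\|\Psi_0\|_2^2\le1-\delta+o(1)$. The element of least norm in the closed convex hull of $\{\Psi\circ g:g\in G^0\times\T\}$ is invariant under this group, and therefore equals $\Psi_0$. Hence some $g$ satisfies $\langle\Psi\circ g,\Psi\rangle<1-\eta$. The group $G^0\times\T$ is a connected nilpotent Lie group, so $g=g_1$ for a one-parameter subgroup $(g_t)$.

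For $i\in\Z/q\Z$ let $w_i(t)$ be the probability that $F_1'(g_t\xi)\ne F_1'(\xi)$, where $\xi$ is uniform on $X'_i\times\T$. Each $w_i$ is continuous, even and subadditive, with $w_i(0)=0$. The average $w$ of the $w_i$ satisfies $w(1)>\eta$. Let $\tau>0$ be least with $w(\tau)=\eta$. For $0\le t\le\tau$, averaging $w_i(t)\le w_i(s)+w_i(|t-s|)$ over $s\in[0,\tau]$ gives $w_i(t)\le3\tau^{-1}\int_0^\tau w_i(s)\,ds$. Therefore
\begin{equation}\label{maximal}
 \frac1q\sum_i\max_{0\le t\le\tau}w_i(t)\le3\eta .
\end{equation}

Put $I(t)=\sum_{j=1}^hw_{c+jb}(t)$. The random variable $I(\tau)/h$ has mean $\eta$. By Parseval's identity on $\Z/q\Z$, its variance is at most
\[
 \sup_{r>1}\frac1{\varphi(r)}\sum_{\substack{k\bmod r\\(k,r)=1}}
 \Bigl|\frac1h\sum_{j=1}^h\e(jk/r)\Bigr|^2 .
\]
This bound does not depend on $q$, and it tends to $0$ with $1/h$. Indeed, each fixed $r$ contributes $o(1)$. Moreover the reduced fractions $k/r$ become equidistributed as $r\to\infty$, so for fixed $\gamma>0$ all sufficiently large $r$ contribute at most $3\gamma+(2h\gamma)^{-2}$.

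It follows that $I(\tau)\ge\rho/2$ with probability $1-o(1)$. When this holds, let $t^*=t^*(c,b)\in[0,\tau]$ be least with $I(t^*)=\rho/2$; otherwise let $t^*=0$. Put
\[
 Y_j''=F_1'(g_{t^*}\xi_j)F_2'(x_j),\qquad E_j=\{Y_j''\ne Y_j'\}.
\]
By~(ii), $Y''$ has the same law as $Y'$. By~\eqref{maximal}, $\Prob(E_j)\le3\eta$ for every $j\in\Z$.

\smallskip
\emph{Step 4: exactly one term changes.} We claim that, given $(c,b)$, each $E_j$ is independent of $U$. Fix values $c_0,b_0$, put $i=c_0+jb_0$ and $t=t^*(c_0,b_0)$, and define
\[
 \phi(\xi)=\one_{X'_i\times\T}(\xi)\bigl(\one_{F_1'(g_t\xi)\ne F_1'(\xi)}-w_i(t)\bigr).
\]
This function has mean zero on every component, so the $\phi(\xi_k)$ are pairwise orthogonal by~(i). The event $U'=U\cap\{b=b_0\}$ is shift-invariant. Hence
\[
 \E\,\one_{U'}\phi(\xi_j)=\lim_{n\to\infty}\E\Bigl(\one_{U'}\frac1n\sum_{k\le n}\phi(\xi_k)\Bigr)=0 .
\]
On $U'$ we have $x_j\in X'_i$ if and only if $c=c_0$, so this proves the claim.

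Let $R=\sum_{j=1}^h\one_{E_j}$. The claim and~(i) give
\[
 \E\,\one_UR=\E\,\one_UI(t^*)\ge\frac{\rho^2}2-o(1),\qquad
 \E\,R(R-1)\le\E\,I(t^*)^2\le\frac{\rho^2}4 .
\]
Since $\one_{R=1}\ge R-R(R-1)$, we obtain $\Prob(U\cap\{R=1\})\ge\rho^2/4-o(1)$. Let $B$ be the event that $R=1$ and that no $E_j$ with $|j|\le W$ or $|j-h|\le W$ occurs. By the choice of $\eta$,
\begin{equation}\label{lower}
 \Prob(U\cap B)\ge3\rho^2/16-o(1).
\end{equation}

On $B$, the two values of $\Theta_0$ that enter $D$ are the same for $Y'$ and $Y''$, while the products $Y_1'\cdots Y_h'$ and $Y_1''\cdots Y_h''$ differ by at least $\kappa$. Thus
\[
 D(Y')+D(Y'')\ge\kappa\,|\Theta_0(S^hY')|\,\one_B .
\]
Taking expectations and using~\eqref{approx}, we find $\Prob(U\cap B)\le\eps+4\eps/\kappa+o(1)$. For large $h$ this contradicts~\eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix a Furstenberg system of $f$ and put $F=F_f$. By~\eqref{reduction} we have to show that $\sigma=\sigma_F$ has no atoms. If $C(h)=0$ for all $h\ge1$, then $\sigma$ is Lebesgue measure. So suppose that $C(h)\ne0$ for some $h\ge1$.

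We first deduce that
\begin{equation}\label{power}
 \sum_p\frac{|f(p)^k-1|^2}p<\infty\qquad\text{for some }k\ge1 .
\end{equation}
(Related refinements of~\cite{TT19} are due to Klurman, Mangerel and Ter\"av\"ainen~\cite{KMT23}.) Substituting $n=pn'$ in the logarithmic averages that define $\nu$ shows that, for all $h$ and $d$,
\begin{equation}\label{dilate}
 \E(Q_{h,pd}\mid z\equiv0\bmod p)=f(p)^h\,\E\,Q_{h,d}.
\end{equation}
Take $\Phi$ and $\chi$ from Proposition~\ref{arith}(a). Then $\Phi(1)=C(h)\ne0$. By Proposition~\ref{entropy},
\[
 \sum_{p\nmid d}\frac1p\,|\Phi(pd)-f(p)^h\Phi(d)|^2\ll_h1
\]
for all $d\in\N$, and so by continuity for all $d\in\Zh$. We integrate over $d$; the omitted terms with $p\mid d$ contribute $O(\sum_pp^{-2})$. Let $r$ be the order of $\chi$, and put $k=hr$ and $\psi=\Phi^r$. Then $\psi$ is nonzero in $L^2(\Zh)$, it is invariant under $\Zh^\times$, and
\begin{equation}\label{psi}
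 \sum_p\frac1p\,\bigl\|\psi(p\,\cdot)-f(p)^k\psi\bigr\|_2^2<\infty .
\end{equation}
Choose $q$ such that $\psi_q=\E(\psi\mid z\bmod q)$ is nonzero. For $p\nmid q$ we have $\psi_q(pz)=\psi_q(z)$, so $\langle\psi(p\,\cdot),\psi_q\rangle$ is the mean of $\psi\overline{\psi_q}$ over $p\Zh$. The functions $(p\one_{p\Zh}-1)/\sqrt{p-1}$ are orthonormal, and Bessel's inequality gives
\[
 \sum_p\frac1p\,\bigl|\langle\psi(p\,\cdot),\psi_q\rangle-\langle\psi,\psi_q\rangle\bigr|^2<\infty .
\]
As $\langle\psi,\psi_q\rangle=\|\psi_q\|_2^2>0$, comparison with~\eqref{psi} proves~\eqref{power}.

Next we record a well-known consequence of the Tur\'an--Kubilius inequality (compare~\cite{Kl17}). Let $g\colon\N\to\Sone$ be completely multiplicative with $\sum_p|g(p)-1|^2/p<\infty$. Then there are $T$-invariant functions $c_w$ with $|c_w|\le1$ such that
\begin{equation}\label{TK}
 \lim_{w\to\infty}\Bigl\|F_g-c_w\prod_{p\le w}g(p)^{v_p(z)}\Bigr\|_2=0 .
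\end{equation}
To see this, apply the inequality to the additive function $\sum_{p>w}v_p(n)\arg g(p)$, with arguments in $(-\pi,\pi]$. It shows that $F_{g,w}=F_g\prod_{p\le w}g(p)^{-v_p(z)}$ satisfies
\[
 \|F_{g,w}\circ T^j-F_{g,w}\|_2^2\ll\sum_{p>w}|g(p)-1|^2/p
\]
uniformly in $j$. (We may pass to the weak limit because $v_p(z)$ is continuous outside a null set.) By the mean ergodic theorem, the projection $c_w$ of $F_{g,w}$ onto the invariant functions satisfies~\eqref{TK}.

Now write $f=f_1f_2$ with $f_1,f_2$ completely multiplicative, where $f_1(p)$ is a $k$th root of unity nearest to $f(p)$. By~\eqref{power}, $\sum_p|f_2(p)-1|^2/p<\infty$. There are two cases.

\smallskip
\emph{Case 1: $\sum_p|f_1(p)-\chi(p)|^2/p=\infty$ for every Dirichlet character $\chi$.} Let $\nu=\int\nu_\omega\,d\omega$ be the ergodic decomposition. In almost every component, $F_{f_1}$ is not $\K$-measurable by~\eqref{orth}. In almost every component, $F_{f_2}$ is a function of $z$ by~\eqref{TK}, and so is $\K$-measurable. Hence Proposition~\ref{core} applies to $F=F_{f_1}F_{f_2}$ in $\nu_\omega$. Call the resulting sequence $C^*_\omega(h)$.

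Let $h$ now be any positive multiple of $k$. By dominated convergence, the mean value of $\E\,Q_{h,p}$ over the primes is $\int C^*_\omega(h)\,d\omega$. By partial summation the same is true for the mean with weights $1/p$. On the other hand, Proposition~\ref{entropy}, \eqref{power} and~\eqref{dilate} give $\sum_p|\E\,Q_{h,p}-C(h)|^2/p<\infty$. Therefore $C(h)=\int C^*_\omega(h)\,d\omega$, and
\[
 \frac1H\sum_{j\le H}|C(kj)|^2\le\int\frac1H\sum_{j\le H}|C_\omega^*(kj)|^2\,d\omega\longrightarrow0 .
\]
So the image of $\sigma$ under multiplication by $k$ has no atoms, and neither has $\sigma$.

\smallskip
\emph{Case 2: $\sum_p|f_1(p)-\chi(p)|^2/p<\infty$ for some character $\chi$ modulo $q$.} Factor $\chi=\prod_{p\mid q}\chi_p$ into characters of prime power modulus. Extend $\chi_p$ to $\Q_p^\times$ by $\chi_p(p)=1$, and put $\chi_p=1$ for $p\nmid q$. The function $g=f/\prod_p\chi_p$ satisfies the hypothesis of~\eqref{TK}. Define characters of $\Q_p^\times$ by $\gamma_p(x)=\chi_p(x)g(p)^{v_p(x)}$. Then $f(n)=\prod_p\gamma_p(n)$, so some $\gamma_\ell$ is nontrivial. By~\eqref{TK}, $F$ is the limit in $L^2$ of $c_w\prod_{p\le w}\gamma_p(z_p)$. As $c_w$ and the coordinates $z_p$ are independent, we obtain
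\[
 |C(h)|\le|C_\ell(h)|,\qquad\text{where}\quad C_\ell(h)=\int_{\Z_\ell}\prod_{j=1}^h\gamma_\ell(x+j)\,dx .
\]
By Wiener's lemma it is enough to rule out~\eqref{eigen} for the function $\gamma_\ell$ and the map $x\mapsto x+1$ of $\Z_\ell$. This map is ergodic, so~\eqref{eigen} would give $|\Theta|=1$ and
\[
 |C_\ell(\ell^i)|=\Bigl|\int\Theta(x)\overline{\Theta(x+\ell^i)}\,dx\Bigr|\longrightarrow1\qquad(i\to\infty).
\]
Choose $s\ge1$ with $\gamma_\ell=1$ on $1+\ell^s\Z_\ell$. Consider a class $x\equiv-j_0\bmod\ell^{i+s}$ with $1\le j_0\le\ell^i$. For $1\le j\le\ell^i$, $j\ne j_0$, we have $v_\ell(x+j)<i$, so $\gamma_\ell(x+j)$ is constant on the class. The mean of $\gamma_\ell(x+j_0)$ on the class has modulus $\vartheta=|\int_{\Z_\ell}\gamma_\ell|<1$. These classes have total measure $\ell^{-s}$. Hence $|C_\ell(\ell^i)|\le1-\ell^{-s}(1-\vartheta)$ for all $i$, which is a contradiction. The theorem is proved.
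\end{proof}

\begin{proof}[Proof of the corollaries]
Each nontrivial character of $K$, composed with $g$, is a function to which Theorem~\ref{thm1} applies. Corollary~\ref{cor1} follows from Weyl's criterion and~\eqref{means} with $\beta\in d^{-1}\Z$. For its second assertion take $K=\prod_j\Z/m_j\Z$ and $g(x)=(\sum_{p\in\mathcal P_j}v_p(x))_j$, which is surjective.

For Corollary~\ref{cor2}, pass to a F{\o}lner subsequence along which $E$ has density $\delta$ and $\{x\in E:rx\in E\}$ has a density $\Delta(r)$ for every $r\in\Q_{>0}$. Then $\Delta(r/s)-\delta^2$ is the mean of $(\one_E(rx)-\delta)(\one_E(sx)-\delta)$, so $\Delta-\delta^2$ is positive definite. By Bochner's theorem, $\Delta(r)=\delta^2+\int f(r)\,d\varrho(f)$ for a finite positive measure $\varrho$ on the characters of $\Q_{>0}$. By Theorem~\ref{thm1} and dominated convergence, $\Delta(n!)$ has logarithmic mean $\delta^2+\varrho(\{1\})\ge\delta^2$. Since $\Delta\le1$, the corollary follows.
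\end{proof}

\section{Proof of Theorem~\ref{thm2}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $f$ be $\mu$ or $\lambda$, fix a Furstenberg system of $f$, and put $F=\e(\alpha F_f)$. By~\eqref{reduction} it is enough to show that $\sigma_F$ has no atoms. Note that $F_\mu^2$ is almost surely the indicator function of $\{z:p^2\nmid z\text{ for all }p\}$, since it is at most this function and both have mean $6/\pi^2$. In particular $F_f$ is nonzero in almost every ergodic component.

Suppose first that $2\alpha\notin\Z$. We have $\operatorname{Im}F=\sin(2\pi\alpha)F_f$. So by~\eqref{orth}, in almost every component $F$ is not $\K$-measurable, and Proposition~\ref{core} applies with $F_2=1$. Since $f(pn)=-f(n)$ for $p\nmid n$,
\[
 \E(Q_{h,p}\mid z\equiv0\bmod p)=\overline{C(h)}+O(h/p).
\]
As in Case~1 above, Proposition~\ref{entropy} gives $\overline{C(h)}=\int C_\omega^*(h)\,d\omega$ for every $h$. Thus $\sigma_F$ has no atoms.

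It remains to treat $f=\mu$ and $\alpha=1/2$. Here $F$ is a function of $z$, so we may work in the ergodic system $\Zh$. Suppose that~\eqref{eigen} holds there, with $|\Theta|=1$. Let $\ell$ be a prime, and obtain $z'$ from $z$ by replacing $z_\ell$ with an independent copy. Approximating $\Theta$ by periodic functions shows that $\E|\Theta(z)-\Theta(z')|\to0$ as $\ell\to\infty$. By~\eqref{eigen},
\begin{equation}\label{rigid}
 \sup_h\E|Q_{h,1}(z)-Q_{h,1}(z')|\longrightarrow0\qquad(\ell\to\infty).
\end{equation}
Take $h=\lfloor\ell^2/2\rfloor$ and condition on the coordinates other than $z_\ell$. Let $s$ be the number of $1\le j\le h$ such that $p^2\nmid z+j$ for all $p\ne\ell$. At most one of these $z+j$ is divisible by $\ell^2$. So $Q_{h,1}(z)$ equals $(-1)^{s-1}$ with probability $s/\ell^2\le1/2$, and $(-1)^s$ otherwise. Hence $Q_{h,1}(z)\ne Q_{h,1}(z')$ with probability at least $\E\,s/\ell^2\ge6h/(\pi^2\ell^2)$. This contradicts~\eqref{rigid}.

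The assertion about residue classes follows from~\eqref{means}, together with the identity $\e(L(n)/2)=(-1)^n$.
\end{proof}

\section{Concluding remarks}

Our answer to Question~1 stops short of natural density. By the first estimate in~\eqref{means}, the ordinary proportions in Corollary~\ref{cor1} and Theorem~\ref{thm2} tend to the expected limits outside a set of scales of logarithmic density zero. We do not prove this at every scale, because~\eqref{dilate} compares the scales $N$ and $N/p$. The proof also gives no rate of convergence. For finitely many primes, the theorem of Berend and Kolesnik is therefore the more precise one.

Theorem~\ref{thm1} has no exception other than $f\equiv1$, and in this respect the factorials are better distributed in $\Q_{>0}$ than the integers themselves. For instance, $f(n)=(-1)^{v_2(n)}$ has mean $1/3$ over the integers and mean $0$ over the factorials.

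\end{document}
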